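\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amscd}

\newcommand{\mt}[1]{\operatorname{#1}}
\newcommand{\ord}{\mt{ord}}
\newcommand{\dv}{\mt{div}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\cyc}[1]{\mathbb{Z}_{#1}}
\newcommand{\3}{^{\sharp}}
\newcommand{\6}{^{\flat}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{lemma1}[subsubsection]{Lemma}
\newtheorem{corollary1}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[On the Base of a Conic Bundle]
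{On the Base of a Log Terminal Conic Bundle\\
with One non-Gorenstein Point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider conic bundles $X\to S$ of arbitrary dimension $n$, where $X$ is
log terminal and Gorenstein in codimension two, near a fiber along which $X$
is Gorenstein and locally simply connected outside one point $P$. We bound the
order of the local fundamental group of $S$ in terms of $n$ alone. It divides
$4$ if the local fundamental group at $P$ is cyclic, and it divides $12$ if
$n=3$.
\end{abstract}

\maketitle

\section*{Introduction}
Fibrations into rational curves are among the end products of the Minimal
Model Program. Their bases are singular in general, and one would like to know
how the singularities of the base are controlled by those of the total space.
The question is local on the base, so we work with complex analytic germs.

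\begin{definition}\label{def}
A {\it log terminal conic bundle} is a projective morphism
$f\colon (X,C)\to (S,0)$ of germs of normal complex spaces, with
$\dim X=n\ge 3$ and $\dim S=n-1$, such that
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $C=(f^{-1}(0))_{\mt{red}}$ is a curve and $f_*\OOO_X=\OOO_S$;
\item $X$ has log terminal singularities;
\item $-K_X$ is ample.
\end{enumerate}
\end{definition}

For a normal germ $(V,Q)$ let $\pi(V,Q)$ be the profinite group that
classifies its finite covers \'etale in codimension one. The order of
$\pi(S,0)$ is the {\it topological index} of $(S,0)$.

Prokhorov \cite[Theorem 4.1]{Pro} proved that if $X$ is a terminal threefold
with only one non-Gorenstein point and $C$ is irreducible, then $(S,0)$ is
smooth or of type $A_1$ or $A_3$. In particular the topological index divides
$4$. With two non-Gorenstein points it is unbounded. Mori and Prokhorov
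\cite{MP1}, \cite{MP2} later classified all terminal threefold conic bundles
over a singular base, and their classification extends this theorem to
reducible $C$. These proofs depend on the list of three-dimensional terminal
singularities and on the computations of \cite{Mori}.

For worse singularities, or in higher dimension, there are lower bounds for the
discrepancies of $S$ in terms of those of $X$ \cite{Birkar}, \cite{HJL}. They
do not bound the topological index. There is also a boundedness theorem for
exceptional contractions of $\eps$-log terminal threefolds \cite{Pro2}.

In this paper we show that in the case of one non-Gorenstein point the
topological index is bounded in every dimension, with no assumption that $X$ is
terminal or $\eps$-log terminal. We fix a point $P\in C$ and assume:
\begin{itemize}
\item[(A)] $K_X$ is Cartier outside a subset of codimension $\ge 3$;
\item[(B)] at every point $Q\in C-\{P\}$ the divisor $K_X$ is Cartier and
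$\pi(X,Q)=1$.
\end{itemize}
Condition (A) holds if $X$ is canonical or has isolated singularities.
Condition (B) holds if along $C-\{P\}$ the space $X$ is a local complete
intersection, smooth in codimension two \cite[X, 3.4]{SGA2}. So both hold for a
terminal threefold that is Gorenstein outside $P$. Neither can be dropped
(Example \ref{ex-hyp}).

Our main result (Theorem \ref{main}) says that under (A) and (B) the
topological index divides
$$
2\prod_{p\ \text{prime}}p^{\lfloor (n-1)/(p-1)\rfloor}.
$$
If $\pi(X,P)$ is cyclic, as it is for a terminal threefold, then the index
divides $4$ in every dimension, and this is sharp. For an arbitrary log terminal
point $P$ of a threefold the index divides $12$, and every surface quotient
singularity of topological index $1$, $2$, $3$, $4$ or $6$ occurs as a base.
We have not been able to decide whether the value $12$ itself occurs. The
values $3$ and $6$ also occur with $X$ terminal, in dimensions $4$ and $5$
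respectively.

The proof uses no classification of the singularities of $X$. Weil reciprocity
on the generic fiber gives a congruence for discrepancies (Proposition
\ref{congruence}). It forces a certain finite group to have long orbits on a
resolution of the index one cover. We then play this against the Lefschetz
formula.

\section{Preliminary results}

\subsection{}\label{tree}
Let $f\colon (X,C)\to (S,0)$ be a log terminal conic bundle. The
Kawamata--Viehweg theorem \cite{Nakayama} gives $R^if_*\OOO_X=0$ for $i>0$. As
in \cite[(1.2)--(1.3)]{Mori}, this has two consequences. First,
$H^1(\OOO_C)=0$, so $C$ is a simply connected union of smooth rational curves.
Second, $\mt{Pic}(X)\simeq H^2(C,\ZZ)$, so a line bundle on $X$ is determined
by its degrees on the components of $C$.

When we speak of rational functions we regard $X$ as a projective scheme over
$\OOO_{S,0}$. We write $K(X)$ and $K(S)$ for the function fields.

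\subsection{Weil reciprocity.}\label{weil}
Let $u$ be a rational function on a smooth projective curve over a field $K$,
and let $A=\sum n_aa$ be a divisor disjoint from $\dv u$. Put
$u(A):=\prod\mt{Nm}_{K(a)/K}(u(a))^{n_a}\in K^*$. If $\dv u$ and $\dv u'$ are
disjoint, then $u(\dv u')=u'(\dv u)$ (see \cite[Ch.~III]{Serre}).

\subsection{Resolutions.}\label{resolution}
Let a finite group $\Gamma$ act faithfully on a germ $(Z,o)$ of dimension $n$
with rational singularities. Let $W\to Z$ be an equivariant projective
resolution such that the reduced fiber $E$ over $o$ is a simple normal crossing
divisor. We regard $W$ as a germ along $E$. Then
$$
H^0(\OOO_E)=\CC,\qquad H^i(\OOO_E)=0\quad\text{for } i>0.
$$
Indeed, $H^i(W,\CC)=H^i(E,\CC)\to H^i(\OOO_E)$ is surjective by Hodge theory
and factors through $H^i(\OOO_W)=0$ (cf. \cite[2.14]{Steenbrink}).

Let $g\in\Gamma$ and let $F$ be a connected component of the fixed locus $W^g$,
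with normal bundle $\NNN_F$. An equivariant bundle $M$ on $F$ splits into
eigenbundles $M_\eps$, and we put $M(g):=\sum\eps[M_\eps]$. We also put
$$
A_F:=\Bigl(\sum_i(-1)^i(\wedge^i\NNN_F^\vee)(g)\Bigr)^{-1}.
$$

\begin{theorem}[Lefschetz formula, see \cite{BFQ}, \cite{Thomason}]
\label{lefschetz}
Let $\xi$ be a bounded complex of equivariant vector bundles on $W$ which is
exact outside $E$. Then
$$
\sum_i(-1)^i\mt{tr}\bigl(g\mid \mathbb{H}^i(W,\xi)\bigr)=
\sum_F\chi\bigl(F,\ \xi|_F(g)\cdot A_F\bigr).
$$
\end{theorem}

The non-compactness of $W$ does no harm here. Both sides depend only on the
class of $\xi$ in the Grothendieck group of $g$-equivariant coherent sheaves on
the projective variety $E$. The localization theorem reduces the equality to
sheaves on $E^g$, and for these it is the self-intersection formula for
$F\subset W$.

\begin{corollary1}\label{fixed}
Every element of $\Gamma$ has a fixed point on $E$.
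\end{corollary1}
\begin{proof}
For $\xi=[\OOO_W(-E)\to\OOO_W]$ the left hand side equals $1$.
\end{proof}

Our examples will be obtained by gluing (cf. \cite[\S 1b]{Mori}).

\begin{lemma}\label{glue}
Let $(U,P\6)$ be a log terminal germ of dimension $n$. Let a finite group $G$
act on $U$, and act on $\CC^{n-1}$ linearly, faithfully and without
quasi-reflections. Let $w\colon U\to(\CC^{n-1},0)$ be an equivariant map.
Assume that $w^{-1}(0)$ is a generically reduced curve, that its branches are
smooth with linearly independent tangents, and that $G$ permutes them simply
transitively.

Then $w$ extends to an equivariant log terminal conic bundle
$X\6\to\CC^{n-1}$. For any subgroup $H\subset G$ the quotient
$X=X\6/H\to\CC^{n-1}/H$ is a log terminal conic bundle whose base has
topological index $|H|$. The space $X$ is smooth along $C-\{P\}$, where $P$ is
the image of $P\6$. If $H=G$, then $C$ is irreducible.
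\end{lemma}
\begin{proof}
Since $U$ is Cohen--Macaulay, $w$ is flat and $w^{-1}(0)$ is reduced. So $w$ is
smooth along the punctured branches. Take a function $t$ that restricts to a
coordinate on one branch. Then $(w,t)$ identifies a neighborhood in $U$ of a
small circle on this branch with $(\text{ball})\times(\text{annulus})$. Cut $U$
there and glue in $(\text{ball})\times(\text{disc})$, with coordinate $1/t$ on
the disc. Do the same for all translates under $G$.

We get a proper flat family $X\6\to(\CC^{n-1},0)$. Its central fiber consists
of $|G|$ copies of $\PP^1$ that meet like coordinate axes. Hence the general
fiber is $\PP^1$. By symmetry $-K_{X\6}$ has degree $2/|G|$ on each component,
so it is ample. Finally, $G$ acts freely in codimension one, and freely on the
central fiber outside $P\6$.
\end{proof}

\section{Local invariants $L_F$ and $c_F$}
In this section we keep the notation of \ref{resolution} and estimate the local
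terms of the Lefschetz formula. The use of their denominators to restrict group
actions goes back to Atiyah and Bott \cite{AB}. Corollary \ref{short} is close
to results of Haution \cite{Haution} and of Koll\'ar and Zhuang \cite{KZ}.

\subsection{}\label{notation}
Let $\gamma\in\Gamma$ be a central element of order $q>1$, where $q$ is a power
of a prime $p$. Let $\zeta$ be a primitive $q$-th root of unity, put
$\varpi:=1-\zeta$, and let $v$ be the valuation of $\QQ(\zeta)$ with $v(p)=1$.
For every $q$-th root of unity $\eps\ne1$ we have
$$
v(\varpi)\le v(1-\eps)\le 1/(p-1),
$$
with equality on the left if $\eps$ is primitive.

For a component $F$ of $W^\gamma$ denote by $L_F$ its term in Theorem
\ref{lefschetz} for $\xi=[\OOO_W(-E)\to\OOO_W]$. Thus
$$
\sum_FL_F=1.
$$
If $F\subset E$, put $c_F:=\chi(F,A_F)$ and let $\eps_F$ be the eigenvalue of
$\gamma$ on $\OOO_F(-E)$. If $F\not\subset E$, put $c_F:=0$ and $\eps_F:=1$.
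As $\gamma$ is central, $\Gamma$ permutes the components $F$, and $L_F$, $c_F$
are constant on its orbits.

\begin{lemma}\label{denominators}
We have $L_F=(1-\eps_F)c_F+b_F$, where $c_F$ and $b_F$ are
$\ZZ[\zeta]$-linear combinations of fractions
$1/\prod_{i=1}^k(1-\eps_i)$, with $k\le n$ for $c_F$ and $k\le n-1$ for $b_F$.
Here the $\eps_i$ are eigenvalues of $\gamma$ on $\NNN_F^\vee$, and each
eigenvalue appears at least as often as its multiplicity. In particular,
$$
v(\varpi c_F)\ge-\frac{n-1}{p-1},\qquad
v(\varpi b_F)\ge-\frac{n-2}{p-1},\qquad
v(L_F)\ge-\frac{n-1}{p-1}.
$$
\end{lemma}
\begin{proof}
For a bundle $M$ of rank $r$, with formal splitting $M=\sum M_j$, one has
$$
\sum_i(-\eps)^i[\wedge^iM]=(1-\eps)^r\sum_t
\Bigl(\frac{\eps}{1-\eps}\Bigr)^te_t(M).
$$
Here $e_t(M)\in K(F)$ is the $t$-th elementary symmetric function of the
classes $1-[M_j]$. Multiplication by $e_t(M)$ lowers the filtration by
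dimension of support by $t$. Apply this to the eigenbundles of $\NNN_F^\vee$
and invert. We see that $A_F$ is a $\ZZ[\zeta]$-combination of terms
$\alpha/\prod_{i=1}^k(1-\eps_i)$, where $k=\mt{codim}F+t$ and
$\alpha\in K(F)$ lowers dimension by $t$. On a class of dimension $s$ only the
terms with $t\le s$ contribute.

Further, $\xi|_F(\gamma)=(1-\eps_F)+\beta_F$, where
$\beta_F=\eps_F(1-[\OOO_F(-E)])$ if $F\subset E$, and
$\beta_F=[\OOO_{E\cap F}]$ otherwise. In both cases $\beta_F$ has compact
support of dimension $<\dim F$. This proves the first statement, with
$b_F=\chi(F,\beta_FA_F)$.

Since $\gamma$ has order $q$ on $W$, one of its eigenvalues on $\NNN_F^\vee$ is
primitive. The inequalities follow.
\end{proof}

\begin{corollary1}\label{short}
If the lengths of all $\Gamma$-orbits of components of $W^\gamma$ are divisible
by $p^s$, then $s\le(n-1)/(p-1)$.
\end{corollary1}
\begin{proof}
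We have $0=v(\sum L_F)\ge s-(n-1)/(p-1)$.
\end{proof}

For $n=3$ and $p=2$ this allows all lengths to be divisible by $4$. For free
actions we can do better.

\begin{proposition}\label{eight}
Let $n=3$ and let $\Gamma$ be a $2$-group that acts freely on $Z-\{o\}$. Assume
that $q\ge4$, that $\bar\Gamma:=\Gamma/\langle\gamma\rangle$ is cyclic or
quaternion of order $8$, and that there is a character
$\lambda\colon\Gamma\to\CC^*$ with $\lambda(\gamma)=\zeta$. Then some
$\Gamma$-orbit of components of $W^\gamma$ has length $\le2$.
\end{proposition}

If $\Gamma$ is cyclic, this follows from Corollary \ref{fixed}. So we assume
that it is not. By freeness, $W^g\subset E$ for all $g\ne1$. Put
$c:=\sum c_F$, the sum being over the components of $W^\gamma$. The proposition
is a consequence of the next two lemmas.

\begin{lemma1}
If all the orbits have length divisible by $4$, then $v(c)<0$.
\end{lemma1}
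\begin{proof}
It is enough to show that $v(4L_F-4\varpi c_F)>0$ for every $F$, because
summation then gives $v(1-\varpi c)>0$. Since $v(\varpi)\le1/2$, Lemma
\ref{denominators} gives $v(4b_F)>0$. So we must prove
$$
v\bigl(4(1-\eps_F-\varpi)c_F\bigr)>0.\leqno(*)
$$
Let $\eps$ be a primitive eigenvalue of $\gamma$ on $\NNN_F^\vee$. Consider the
remaining eigenvalues, counted with multiplicities.

Suppose that one of them is not $-1$. Then every denominator in $c_F$ has two
factors of valuation $\le1/2$ and at most one more factor. Hence
$v(4c_F)\ge0$ and $(*)$ holds.

Suppose that all of them (if there are any) equal $-1$. Then, near a point of
$F$, the element $\gamma^2\ne1$ fixes pointwise a smooth divisor $x=0$ and
multiplies $x$ by $\eps^2$. This divisor lies in $E$. So a semi-invariant local
equation of $E$ has the form $xy$, where $y$ does not vanish identically on
$x=0$. Such a $y$ is $\gamma^2$-invariant. Therefore $\eps_F=\pm\eps$ is
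primitive, and $1-\eps_F\equiv\varpi\bmod\varpi^2$. Now $(*)$ follows from
$v(4\varpi c_F)\ge0$.
\end{proof}

\begin{lemma1}
One has $c\in\ZZ[\zeta]$.
\end{lemma1}
\begin{proof}
First we find a three-dimensional representation $V$ of $\Gamma$ and a virtual
character $\beta$, with $\beta(1)=0$, such that
$$
\beta(g)\det(1-g\mid V)=
\begin{cases}
16&\text{if $g$ generates $\langle\gamma\rangle$,}\\
0&\text{otherwise.}
\end{cases}\leqno(**)
$$

Let $\bar\Gamma$ be cyclic, with a faithful character $\psi$. Then $\Gamma$ is
abelian. As it is not cyclic, $\gamma$ is not a square in $\Gamma$. So there is
a character $y\colon\Gamma\to\{\pm1\}$ with $y(\gamma)=-1$. Take
$$
V=y\otimes(\psi\oplus\psi^2\oplus\psi^4),\qquad\beta=1-y.
$$
The left side of $(**)$ is $0$ where $y=1$, and is
$2(1+\psi)(1+\psi^2)(1+\psi^4)$ where $y=-1$, as required.

Let $\bar\Gamma$ be quaternion, with irreducible two-dimensional representation
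$T$. Put $y:=\lambda^{q/2}$. Then $y(\gamma)=-1$ and $y^2$ is a character of
$\bar\Gamma$. Hence $y^4=1$, and $y=\pm1$ over the center of $\bar\Gamma$. Take
$$
V=y\otimes(T\oplus1),\qquad\beta=T-1-y.
$$
The left side of $(**)$ equals $y^4-1=0$ over the elements of order $4$, equals
$(1+y)^2(1-y)\beta=0$ over $-1$, and equals $(1-y)^4$ over $1$. This proves
$(**)$.

Since the action is free, $V^\vee$ defines a globally generated bundle of rank
$3$ on the threefold $(Z-\{o\})/\Gamma$. Its general section has only isolated
zeros. So there is an equivariant map $V\to\mathfrak{m}_{Z,o}$ whose image has
no common zero near $o$ except $o$. The Koszul complex
$\wedge^\bullet V\otimes\OOO_W$ of this map is exact outside $E$. Let $\rho$ be
the virtual character of $\Gamma$ on its hypercohomology.

By Theorem \ref{lefschetz}, for $g\ne1$ we have
$$
\rho(g)=\det(1-g\mid V)\sum_{F\subset W^g}\chi(F,A_F).
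$$
Therefore the virtual character $\beta\rho$ vanishes outside the set of
generators of $\langle\gamma\rangle$. Its value at $\gamma$ is $16c$, and its
values at the other generators are the Galois conjugates of $16c$. Write
$c=\sum_{0\le a<q/2}c_a\zeta^a$ with $c_a\in\QQ$. The scalar product of
$\beta\rho$ with $\lambda^a$ is
$$
\frac{1}{8q}\mt{Tr}_{\QQ(\zeta)/\QQ}(16c\,\zeta^{-a})=c_a .
$$
Hence $c_a\in\ZZ$.
\end{proof}

\section{Lemmas on the base change}
In this section $f\colon(X,C)\to(S,0)$ is a log terminal conic bundle that
satisfies (A) and (B).

\subsection{}\label{divisors}
Let $C_j$ be the components of $C$ and put $\kappa_j:=(-K_X\cdot C_j)$. Take an
effective Cartier divisor $\sigma_j$ that meets $C$ only at one general point
of $C_j$, with $(\sigma_j\cdot C_j)=1$. It is finite over $S$.

Choose rational sections $\eta$, $\eta'$ of $\OOO_X(K_X)$ that generate this
sheaf at all the points $\sigma_j\cap C$. Then $D:=-\dv\eta$ and
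$D':=-\dv\eta'$ do not meet the $\sigma_j$. We choose $\eta'$ so that $D'$ is
also disjoint from $D$ on the generic fiber of $f$.

Fix $r>0$ such that $rK_X$ is Cartier. By \ref{tree} there is $h\in K(X)$ with
$$
\dv h=rD-\sum r\kappa_j\sigma_j .
$$
The section $h\eta^r$ generates $\OOO_X(rK_X)$ near $P$. Applying the notation
of \ref{weil} to the generic fiber, put $\varphi:=h(D')\in K(S)$.

\begin{lemma1}\label{phi}
The divisor of $\varphi$ is divisible by $r$.
\end{lemma1}
\begin{proof}
Let $B\subset S$ be a prime divisor. The base change of $X$ to the discrete
valuation ring $\OOO_{S,B}$ is a normal projective relative curve. Its points
have codimension $\le2$ in $X$, so $D$ is Cartier on it by (A). We compute
intersection numbers there.

For a horizontal component $M$ of $D'$ we have $(\dv h\cdot M)=\ord_Bh(M)$. For
a vertical one $(\dv h\cdot M)=0$. Since $D'$ does not meet the $\sigma_j$, we
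get $\ord_B\varphi=(\dv h\cdot D')=r(D\cdot D')\in r\ZZ$.
\end{proof}

\subsection{Construction \textup{(cf. \cite[\S 3]{Pro})}.}\label{covering}
Let $(S\6,0)\to(S,0)$ be a finite Galois cover, \'etale in codimension one,
with group $G$ of order $N$. We call it {\it large} if $\varphi$ is an $r$-th
power in $K(S\6)$. By Lemma \ref{phi}, any such cover is dominated by a large
one. Let $X\6$ be the normalization of $X\times_SS\6$:
$$
\begin{CD}
(X\6,C\6)@>>>(X,C)\\
@V{f\6}VV @V{f}VV\\
(S\6,0)@>>>(S,0)
\end{CD}
$$
The fibers of $f$ are curves, so $X\6\to X$ is \'etale in codimension one.
Hence $f\6$ is a log terminal conic bundle. By (B), $X\6\to X$ is \'etale over
$C-\{P\}$.

\begin{lemma1}\label{split}
There is only one point $P\6$ over $P$. If $m$ is the index of $K_{X\6}$ at
$P\6$, then $m\kappa_j\in\ZZ$ for all $j$, and $N$ divides $2m$.
\end{lemma1}
\begin{proof}
By \ref{tree}, each connected component of $C-\{P\}$ is simply connected and
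has only one branch at $P$. Its preimage therefore consists of $N$ copies of
it, each attached to a single point over $P$. As $C\6$ is connected, there is
only one such point.

The components of $C\6$ map isomorphically onto those of $C$, and $mK_{X\6}$ is
Cartier. So $m\kappa_j\in\ZZ$. The preimage of $\sigma_j$ is the disjoint union
of the $N$ translates of a divisor $\sigma_j\6$. Let $k_j$ be the degree of
$\sigma_j\6$ over $S\6$. Restricting $-K_X\sim_\QQ\sum\kappa_j\sigma_j$ to a
general fiber, we get $2m=N\sum(m\kappa_j)k_j$.
\end{proof}

For terminal threefolds with $C$ irreducible this lemma is in \cite[\S 3]{Pro}.
The next statement is the key to the proof.

\begin{proposition}\label{congruence}
Assume that the cover is large. Let $\Theta$ be a prime divisor over the germ
$(X\6,P\6)$, with discrepancy $a(\Theta)$. If $\Theta$ is invariant under a
subgroup $H\subset G$, then
$$
2a(\Theta)\in\ZZ+\frac{|H|}{m}\,\ZZ .
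$$
\end{proposition}
\begin{proof}
Extend scalars of the generic fiber of $f$ from $K(S)$ to $K(X)$. We get a
curve of genus $0$ with a tautological rational point $x$, and $h(x)=h$. The
point $x$ lies on no divisor defined over $K(S)$. The divisor $2x-D'$ has
degree $0$, so it is the divisor of a function $u$ defined over $K(X)$. It is
disjoint from $\dv h$. By \ref{weil} we have the following identity in $K(X)$:
$$
h^2=\varphi\cdot u(D)^r\cdot\prod_ju(\sigma_j)^{-r\kappa_j}.
$$
Over $K(X\6)$ the divisor $\sigma_j$ splits into the translates of
$\sigma_j\6$, while $u$ is $G$-invariant. Hence
$$
u(\sigma_j)=\prod_{g\in G}g(R_j),\qquad R_j:=u(\sigma_j\6)\in K(X\6).
$$
The integer $\ord_\Theta g(R_j)$ depends only on the coset $Hg$. So
$\ord_\Theta u(\sigma_j)$ is divisible by $|H|$.

Since $h\eta^r$ generates $\OOO(rK_{X\6})$ near $P\6$, we have
$a(\Theta)\equiv\frac1r\ord_\Theta h\bmod\ZZ$. As $\varphi$ is an $r$-th power,
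the identity gives
$$
2a(\Theta)\equiv-\sum_j\kappa_j\ord_\Theta u(\sigma_j)\mod\ZZ .
$$
It remains to recall that $\kappa_j\in\frac1m\ZZ$.
\end{proof}

\subsection{The index one cover.}\label{index-one}
Choose a $G$-semi-invariant generator $s$ of $\OOO(mK_{X\6})$ at $P\6$, with
character $\theta$. Let
$$
X\3=\mt{Spec}\bigoplus_{i=0}^{m-1}\OOO(iK_{X\6})\longrightarrow(X\6,P\6)
$$
be the corresponding index one cover, and let $P\3$ be its point over $P\6$.
The germ $(X\3,P\3)$ is log terminal, so it has rational singularities. The
group
$$
G\3:=\{(g,\lambda)\in G\times\CC^*\mid\lambda^m\theta(g)=1\}
$$
acts on the $i$-th summand by $\lambda^ig$. It is the Galois group of
$X\3\to(X,P)$, hence a quotient of $\pi(X,P)$. It is a central extension of $G$
by $\mu_m$, and its character $\lambda$ is faithful on $\mu_m$. Let $W\to X\3$
be a $G\3$-equivariant resolution as in \ref{resolution}.

We write $k_p$ for the largest power of $p$ that divides an integer $k$.

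\begin{lemma1}\label{stabilizer}
Assume that the cover is large. Let $p$ be a prime with $q:=m_p>2$ and let
$\gamma\in\mu_m$ have order $q$. Let $F$ be a component of $W^\gamma$ and let
$H\subset G$ be the image of its stabilizer in $G\3$. Then $|H|_p\le2$.
\end{lemma1}
\begin{proof}
Near a point of $F$ take coordinates $x_1,\dots,x_n$ on which $\gamma$ acts
with eigenvalues $\zeta^{b_i}$, where $0\le b_i<q$. The component $F$ is given
by those $x_i$ for which $b_i>0$. Consider the monomial valuation with weights
$b_i$.

Any function with eigenvalue $\zeta^b$, where $0\le b<q$, has weight $\ge b$.
So the valuation does not depend on the choice of coordinates. It therefore
defines a divisor $\Theta\3$ over $F$ that is invariant under the stabilizer of
$F$. Since $\gamma$ multiplies a monomial of weight $b$ by $\zeta^b$, it acts
trivially on $\Theta\3$.

Let $\Theta$ be the induced divisor over $(X\6,P\6)$. It is $H$-invariant, and
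the ramification index of $\Theta\3$ over $\Theta$ is divisible by $q$. The
cover $X\3\to X\6$ is obtained by extracting an $m$-th root of $s/\eta^m$. So
this ramification index is the order of $a(\Theta)$ in $\QQ/\ZZ$.

Thus the $p$-part of the denominator of $2a(\Theta)$ is $q/\gcd(2,p)$, which is
greater than $1$. By Proposition \ref{congruence} it divides $q/|H|_p$.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $f\colon(X,C)\to(S,0)$ be a log terminal conic bundle of dimension $n$ that
satisfies \textup{(A)} and \textup{(B)}. Let $d$ be the topological index of
$(S,0)$.
\begin{itemize}
\item[{\rm (i)}]
$d$ divides $2\prod_pp^{\lfloor(n-1)/(p-1)\rfloor}$. In particular, $d$ has no
prime factor greater than $n$.
\item[{\rm (ii)}]
If $\pi(X,P)$ is cyclic, or if $(X,P)$ is toric, then $d$ divides $4$.
\item[{\rm (iii)}]
If $n=3$, then $d$ divides $12$.
\end{itemize}
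Conversely, every surface quotient singularity of topological index $1$, $2$,
$3$, $4$ or $6$ is the base of such a conic bundle with $X-\{P\}$ smooth. There
are such conic bundles with $X$ terminal and $(n,d)=(4,3)$ or $(5,6)$.
\end{theorem}

\begin{remark}
The group $\pi(X,P)$ is cyclic whenever the index one cover of $(X,P)$ is a
complete intersection that is smooth in codimension two. This includes all
three-dimensional terminal points. So (ii) contains the bound on the
topological index from \cite{Pro} and \cite{MP2}. We do not claim that the
bound in (i) is optimal.
\end{remark}

We give the examples first. The surface singularities in question are the
smooth point and
$$
A_1,\quad A_2,\quad A_3,\quad A_5,\quad
\tfrac13(1,1),\quad\tfrac14(1,1),\quad\tfrac16(1,1).
$$
Terminal examples over $A_1$ and $A_3$ with a single singular point are in
\cite[\S 4]{Pro} and \cite{MP1}.

\begin{example}
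Let $Z\subset\CC^4_{y_1,y_2,y_3,x}$ be the isolated cDV point
$y_1y_3-y_2^2=x^3$. The group $\cyc{8}$ acts on it with weights $(7,1,3,6)$,
freely outside the origin. Put
$$
U:=Z/\cyc{2},\qquad G:=\cyc{8}/\cyc{2},\qquad w:=(x,\ y_1^2-y_3^2).
$$
The fiber of $w$ in $Z$ is the cone over the four points $(i^{-k}:1:i^k)$. They
are permuted cyclically by $G$ and impose independent conditions on conics. So
Lemma \ref{glue} applies. Both components of $w$ have weight $6$, so the base
is $\frac14(1,1)$.
\end{example}

\begin{example}\label{ex-matrix}
Let $Z$ be the four-dimensional cone of $3\times3$ matrices $(a_{ij})$ of rank
$\le1$ and trace $0$, with indices in $\ZZ/3$. Let $\omega$ be a primitive cube
root of unity. Consider the commuting automorphisms
$$
\gamma\colon a_{ij}\to\omega^{i-j+1}a_{ij},\qquad
\tau\colon a_{ij}\to a_{i+1,j+1},\qquad
\iota\colon a_{ij}\to-a_{ij}.
$$
Put $U:=Z/\langle\gamma\rangle$ and $G:=\langle\tau,\iota\rangle\simeq\cyc{6}$.
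Define $w\colon U\to\CC^3$ by
$$
w_i:=a_{i,i+1}+a_{i+1,i}^3 .
$$

The blow-up $B$ of the vertex of $Z$ is smooth. Its exceptional divisor is the
flag threefold $\Phi\subset\PP^2\times\PP^2$ and has discrepancy $1$. The
strict transform of $\{w=0\}$ can meet $\Phi$ only where
$a_{12}=a_{23}=a_{31}=0$. This locus consists of three points, at each of which
a single entry $a_{i+1,i}$ is non-zero. Near the point with $i=1$ write
$$
(a_{ij})=t\,(x,1,y)^{T}(1,x',y'),\qquad x+x'+yy'=0 .
$$
The equations $w_i/t=0$ become
$$
xx'+t^2=y'+t^2y^3x'^3=y+t^2x^3y'^3=0,
$$
that is, $y=y'=x^2-t^2=0$. So $\{w=0\}\subset Z$ consists of six reduced
branches. Two of them are
$$
a_{21}=t,\qquad a_{11}=-a_{22}=\pm t^2,\qquad a_{12}=-t^3,
$$
with all other entries zero, and the rest are their translates under $\tau$.

The element $\gamma$ preserves each branch, and $G$ permutes them simply
transitively. The $\gamma$-invariants $a_{i+1,i}^3$ and $a_{i+1,i}a_{ii}$ equal
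$t^3$ and $\pm t^3$ on the $i$-th pair of branches and vanish on the others.
Hence in $U$ the branches are smooth with independent tangents. Lemma
\ref{glue} gives a conic bundle $X\6\to\CC^3$.

A non-trivial element of $\langle\gamma,\tau\rangle$ acts on $\Phi$ through a
matrix with eigenvalues proportional to $1,\omega,\omega^2$. At its fixed
points on $\Phi$ the weights are $\frac13(1,1,2)$ or $\frac13(2,2,1)$. By the
Reid--Tai criterion \cite[4.11]{Reid}, $B/\langle\gamma,\tau\rangle$ is
terminal, and hence so is $Z/\langle\gamma,\tau\rangle$. Therefore
$X\6/\langle\tau\rangle$ is a terminal fourfold with $d=3$.

Now let $G$ act on $X\6\times\CC$, where on the second factor $\tau$ acts
trivially and $\iota$ acts by $-1$. On $B\times\CC$ the element $\iota$ has age
$1$ and fixed locus $\Phi\times\{0\}$. All other non-trivial elements of
$\langle\gamma,\tau,\iota\rangle$ have age $\ge4/3$. So the quotient of
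$B\times\CC$ is canonical, and it is terminal outside the image of
$\Phi\times\CC$. This divisor has positive discrepancy. Hence
$(X\6\times\CC)/G$ is a terminal fivefold with $d=6$ and irreducible central
fiber.
\end{example}

\begin{example}
In Example \ref{ex-matrix} let $Z_0\subset Z$ be given by $w_1+w_2+w_3=0$. Its
strict transform meets $\Phi$ in the surface $Y$ with equation
$a_{12}+a_{23}+a_{31}=0$. This is a smooth del Pezzo surface of degree $6$,
because a cyclic permutation matrix has distinct eigenvalues. So $Z_0$ is an
isolated canonical singularity, and one blow-up resolves it crepantly.

The fixed locus of $\gamma$ in $Z$ consists of the three $a_{i,i+1}$-axes, and
it meets $Z_0$ only at the origin. Apply Lemma \ref{glue} to the map from
$Z_0/\langle\gamma\rangle$ to the plane $\sum w_i=0$, with $H=G$ and with
$H=\langle\tau\rangle$. We get threefolds with a single singular point over
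$A_5$ and over $A_2$.

Take the coordinates $u_k:=w_1+\omega^kw_2+\omega^{2k}w_3$, $k=1,2$, on this
plane. The group $G$ acts on them by mutually inverse characters. The strict
transform of $\{u_1=0\}$ cuts out on $Y$ the curve
$$
(a_{12},a_{23},a_{31})=\ell\,(1,\omega,\omega^2).
$$
This curve is smooth. Indeed, for $\ell\ne0$ it is given by $\sum a_{ii}=0$ and
$\prod a_{ii}=\ell^3$. At the points with $\ell=0$ its two equations in $\Phi$
have independent linear parts in $y$, $y'$.

It follows that the pair $(Z_0,\frac45\{u_1=0\})$ is Kawamata log terminal, and
that $Z_1:=\{u_1=z^5\}\subset Z_0\times\CC$ is an isolated log terminal
singularity. Let $\gamma$ fix $z$, and let $G$ act on $z$ as on $u_2$. The map
$(u_2,z)$ has the same central fiber as before. Now Lemma \ref{glue} gives
threefolds with a single singular point over $\frac16(1,1)$ and
$\frac13(1,1)$.
\end{example}

\begin{example}\label{ex-hyp}
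Let $U:=(\CC^2_{x,y}/\cyc{N}(1,1))\times\CC_z$ and $w:=(x^N-y^N,z)$. Let $\xi$
be a primitive $N^2$-th root of unity and let $a$ be prime to $N$. The map
$$
(x,y,z)\to(\xi^{N+1}x,\ \xi y,\ \xi^{Na}z)
$$
has order $N$ on $U$, and Lemma \ref{glue} applies. The base is
$\frac1N(1,a)$ and (B) holds, but (A) fails for $N\ge3$. So without (A) the
topological index is unbounded.

For odd $N$ the quotient $(\PP^1\times\CC^2)/\cyc{N}(1;1,-2)$ has two singular
points, and one of them is Gorenstein (see \cite[\S 1]{MP1}). Its base has
topological index $N$. So the condition $\pi(X,Q)=1$ in (B) is needed too.
\end{example}

\subsection{Proof of Theorem \ref{main}, (i) and (ii).}
It is enough to prove the divisibility for the degree $N$ of every large cover
in \ref{covering}. Let $p$ be a prime factor of $N$. If $m_p\le2$, then $p=2$
and $N_2\le4$ by Lemma \ref{split}. This agrees with both (i) and (ii).

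Let $m_p>2$, and take $\gamma$ as in Lemma \ref{stabilizer}. By that lemma, the
length of every $G\3$-orbit of components of $W^\gamma$ is divisible by
$N_p/\gcd(2,p)$. Corollary \ref{short} gives
$$
N_p\le\gcd(2,p)\cdot p^{\lfloor(n-1)/(p-1)\rfloor}.
$$
This proves (i).

In the situation of (ii) the group $G\3$ has a fixed point on $W$. If
$\pi(X,P)$ is cyclic, so is $G\3$, and we use Corollary \ref{fixed}. If $(X,P)$
is toric, so is $X\3$, the group $G\3$ lies in the torus, and we take $W$ toric.
The component of $W^\gamma$ through the fixed point is $G\3$-invariant. Lemma
\ref{stabilizer} then gives $N_p\le2$. This proves (ii).

\subsection{Proof of Theorem \ref{main}, (iii).}
Let $n=3$. By (i), $d$ divides $24$. Assume that $8$ divides $d$.

At a general point of $C_j$ the threefold $X$ has at worst a quotient
singularity, so by (B) it is smooth there. Then $\sigma_j$ is a smooth germ,
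finite over $S$. Hence $(S,0)$ is a quotient singularity
\cite[Satz 2.8]{Brieskorn}. In \ref{covering} take $S\6=\CC^2$. This cover is
large, $N=d$, and $G$ acts freely on $\CC^2-\{0\}$. Therefore a Sylow
$2$-subgroup $\bar\Gamma\subset G$ is cyclic or quaternion, of order $8$.

By Lemma \ref{split}, $q:=m_2\ge4$. Let $\gamma\in\mu_m$ have order $q$, and
let $\Gamma\subset G\3$ be the Sylow $2$-subgroup over $\bar\Gamma$. Then
$\Gamma/\langle\gamma\rangle=\bar\Gamma$, and $\lambda(\gamma)$ is a primitive
$q$-th root of unity.

The group $G$ acts freely on $X\6-\{P\6\}$. By (A), the cover $X\3\to X\6$ is
\'etale outside $P\6$. So $\Gamma$ acts freely on $X\3-\{P\3\}$. By Proposition
\ref{eight}, some component of $W^\gamma$ is invariant under a subgroup of
index $\le2$ in $\Gamma$. The image of this subgroup in $G$ has order $4$ or
$8$. This contradicts Lemma \ref{stabilizer} and completes the proof. \qed

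\end{document}
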